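\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{afirm}[theorem]{Affirmation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}
\title[Universality and unknotting]{Universality and unknotting theorems for LNE H\"older cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lipschitz normally embedded H\"older cells in $\R^n$, the $k$-dimensional version of LNE H\"older triangles. Such a cell is ambient Lipschitz trivial if and only if it contains no microknots. In codimension two every knot occurs as a microknot, and both the knot and its exponent are invariants. In codimension at least three all cells are trivial. In codimension one and for $n\ge5$, triviality by definable maps is equivalent to the Schoenflies conjecture, while triviality by arbitrary bi-Lipschitz maps always holds.
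\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper deals with germs in $\R^n$ that are semialgebraic or, more generally, definable in a polynomially bounded o-minimal structure with field of exponents $\F$. A bi-Lipschitz map between two germs, for the Euclidean distance, is an \emph{outer} equivalence. It is an \emph{ambient} equivalence if it is the restriction of a bi-Lipschitz homeomorphism germ of $\R^n$. All maps are definable unless we say otherwise.

Birbrair and Gabrielov \cite{BG} discovered that outer geometry and embedded topology do not determine ambient geometry. Birbrair, Brandenbursky and Gabrielov \cite{BBG} proved that in $\R^4$ the difference is as rich as Knot Theory. By a theorem of Birbrair, Denkowski, Medeiros and Sampaio, this remains so for H\"older triangles that are {\bf Lipschitz normally embedded} ({\bf LNE}), that is, whose inner and outer metrics are comparable.

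\begin{theorem}[{\cite[Theorem 4.1]{BDMS}}]\label{thm:BDMS}
To each knot $K\subset\Sp^3$ and each $\beta\in\F_{>1}$ corresponds an LNE H\"older triangle $T_{\beta,K}\subset\R^4$ with a $\beta$-microknot of type $K$. If an orientation preserving ambient bi-Lipschitz map takes $T_{\beta,K_1}$ to $T_{\beta,K_2}$, then $K_1$ and $K_2$ are isotopic.
\end{theorem}

Informally, a $\beta$-microknot is a knot of size $t^\beta$ tied in the link of radius $t$. Birbrair, Mendes and Nu\~no-Ballesteros \cite{BMN} have since found microknots on a corank one LNE surface.

We consider \emph{LNE H\"older cells} and \emph{LNE horns} of any dimension $k$, with $2\le k<n$ (Definition \ref{def:cell}). They are {\bf ambient Lipschitz trivial} if they are ambient equivalent to the standard models. Triviality was proved by Birbrair and Medeiros \cite{BM} for $(k,n)=(2,3)$, and it follows from the extension theorem of Birbrair, Fernandes and Jelonek \cite{BFJ} for $n\ge 2k+1$.

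Our first result extends Theorem \ref{thm:BDMS} to all dimensions, adds the converse and shows that the exponent is an invariant.

\begin{customthm}{\ref*{thm:univ}}
Let $1\le\alpha<\beta$ be in $\F$. To each locally flat PL knot $K\cong\Sp^{k-1}$ in $\Sp^{k+1}$ corresponds an LNE $\alpha$-H\"older cell $T_{\alpha,\beta,K}\subset\R^{k+2}$ of dimension $k$. It is ambient topologically trivial and has the same tangent cone as the standard cell. An orientation preserving ambient bi-Lipschitz map takes $T_{\alpha,\beta,K}$ to $T_{\alpha,\beta',K'}$ if and only if $K$ and $K'$ are isotopic and either $\beta=\beta'$ or $K$ is unknotted.
\end{customthm}

The main result says that there is no other obstruction, in any dimension and codimension (see Definition \ref{def:micro} for microknots).

\begin{customthm}{\ref*{thm:main}}
An LNE H\"older cell in $\R^n$ is ambient Lipschitz trivial if and only if it contains no microknots. An LNE horn is ambient Lipschitz trivial if and only if it contains no microknots and its link is unknotted.
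\end{customthm}

This settles in which dimensions the phenomenon of Theorem \ref{thm:BDMS} occurs.

\begin{customthm}{\ref*{thm:range}}
Let $\alpha\in\F_{\ge1}$. All $k$-dimensional LNE $\alpha$-H\"older cells in $\R^n$ are ambient Lipschitz trivial if and only if every PL sphere $\Sp^{k-1}\subset\Sp^{n-1}$ is unknotted. In that case all LNE $\alpha$-horns are trivial as well. The condition holds for $n\ge k+3$ and for $n=k+1\le4$, and it fails for $n=k+2$. For each $n=k+1\ge5$ it is equivalent to the PL Schoenflies conjecture in $\Sp^4$.
\end{customthm}

Thus, for cells and horns, the bound $n\ge2k+1$ of \cite{BFJ} can be replaced by the optimal bound $n\ge k+3$, with a trivialization that is still definable. We do not decide the Schoenflies conjecture. It disappears from the statement if the ambient map is not required to be definable.

\begin{customthm}{\ref*{thm:nondef}}
Let $\alpha\in\F_{\ge1}$. There is a $k$-dimensional LNE $\alpha$-H\"older cell in $\R^n$ that no ambient bi-Lipschitz map, definable or not, takes to the standard cell if and only if $n=k+2$.
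\end{customthm}

Theorem \ref{thm:main} is proved by slicing. Section \ref{sec:fam} treats families of knots that are already known to be locally flat. Section \ref{sec:flat} proves local flatness by induction on the dimension of the slices. Away from finitely many points of a slice one can slice again by hyperplanes. Near such a point one can slice by spheres, except at finitely many scales, and a knot appearing at one of these scales would give a microknot.

\section{Preliminaries}
The letters $c,C,L$ denote positive constants that may change from line to line. For $m<l$ we identify $\R^m$ with $\R^m\times0\subset\R^l$, and $\Sp^l$ with $\R^l\cup\{\infty\}$. The closed unit ball of $\R^m$ is $\mathbb D^m$. Inequalities involving derivatives of Lipschitz maps are meant almost everywhere.

\begin{definition}\label{def:cell}
For $\alpha\in\F_{\ge1}$ and $k\ge2$, the \emph{standard $\alpha$-H\"older cell} and the \emph{standard $\alpha$-horn} are
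$$T_\alpha=\{(t,t^\alpha\theta): t\ge0,\ \theta\in\mathbb D^{k-1}\},\qquad H_\alpha=\{(t,t^\alpha\theta):t\ge0,\ \theta\in\Sp^{k-1}\}.$$
An \emph{LNE $\alpha$-H\"older cell} (resp. \emph{LNE $\alpha$-horn}) is a germ outer bi-Lipschitz equivalent to $T_\alpha$ (resp. $H_\alpha$). For $k=2$ these are the LNE H\"older triangles and horns of \cite{BDMS}.
\end{definition}

\begin{definition}
A \emph{knot} is a subset of $\Sp^l$ definably homeomorphic to $\Sp^m$, $m<l$. A closed subset of $\R^l$ definably homeomorphic to $\R^m$ is regarded as a knot by adding $\infty$. Two knots are \emph{isotopic} if an orientation preserving definable homeomorphism of $\Sp^l$ takes one to the other. A knot is \emph{unknotted} if it is isotopic to $\Sp^m$, and \emph{knotted} otherwise. Local flatness is not assumed.
\end{definition}

By triangulation and the next theorem, these are the usual PL notions.

\begin{theorem}[Shiota {\cite{Sh1}, \cite[Theorem 2.1 and Complement to Theorem 2.2]{Sh2}}]\label{thm:haupt}
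A definable homeomorphism between compact polyhedra, matching finitely many subpolyhedra, is isotopic through such homeomorphisms to a PL homeomorphism.
\end{theorem}

\begin{remark}\label{rem:PL}
Every knot is unknotted if $l-m\ge3$, by Zeeman's theorem \cite{Z}, and also if $l=m+1\le3$. If this is so for $(m,l)=(3,4)$, which is the PL Schoenflies conjecture, then it is so whenever $l=m+1$. The suspension of a knotted sphere, and the infinite cone over it, are knotted, because the original pair is the link at the vertex. In an unknotted sphere pair, the closed complement of a regular neighbourhood of a point of the knot is an unknotted ball pair. For these facts, and for the disc theorem and its version for pairs, see \cite[Chapters 3, 4 and 7]{RS}.
\end{remark}

We use Lipschitz stratifications in the following form.

\begin{theorem}[Nguyen--Valette \cite{NV}; see also {\cite[Proposition 1.5]{Par}}]\label{thm:strat}
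A compact definable set $\Gamma$ has a definable $C^1$ stratification, with skeleta $\Gamma_i$, and a constant $C$ with the following property. If $\Gamma_{i-1}\subset W\subset\Gamma_i$, then every vector field on $W$ that is tangent to the strata, bounded by $A$ and $A$-Lipschitz extends to a $CA$-Lipschitz vector field on $\Gamma$ tangent to the strata.
\end{theorem}

The extension need not be definable. It will serve only for estimates.

\begin{remark}\label{rem:BV}
We use definable choice, curve selection and McShane's extension formula freely, together with three elementary facts.
\begin{enumerate}
\item In a definable family of uniformly bounded functions $u$ of one variable, the integrals $\int|u'|$ are uniformly bounded. Indeed, the number of intervals of monotonicity is bounded.
\item A bounded definable function satisfies $u'(t)=O(t^{\gamma-1})$ as $t\to0^+$, for some rational $\gamma>0$.
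\item A definable subgroup of $\R^N$ is a linear subspace.
\end{enumerate}
\end{remark}

The idea of the next lemma comes from Valette \cite{Val}.

\begin{lemma}\label{lem:one}
Let $g(s,x)$, $s>0$, be a bounded, definable, locally Lipschitz map, where $x$ ranges over a ball or a sphere. If $g$ is uniformly Lipschitz in $x$, then $|\partial_sg|\le Cs^{\gamma-1}$ for small $s$ and some rational $\gamma>0$.
\end{lemma}

\begin{proof}
Choose definably a point of differentiability $(s,x(s))$ at which $|\partial_sg|$ is at least half of its supremum over such points with the given $s$. There $\partial_sg=\frac{d}{ds}g(s,x(s))-\partial_xg\cdot x'(s)$, and Remark \ref{rem:BV}(2) applies.
\end{proof}

\section{Microknots and the Universality Theorem}

Arcs start at the origin and are parametrized by the distance to it.

\begin{definition}\label{def:micro}
For a germ $X\subset\R^n$, an arc $\gamma$ in $\R^n$ and $\beta\in\F_{>1}$, put
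$$X_{\gamma,\beta}=\lim_{t\to0^+}t^{-\beta}\big(X-\gamma(t)\big),$$
the limit being taken in the sense of Kuratowski. Let $\dim X=k$ and $d\ge1$. A knotted copy $K\subset\R^{n-d}$ of $\R^{k-d}$ is a \emph{$\beta$-microknot} of $X$ if an affine isomorphism of $\R^n$ takes some $X_{\gamma,\beta}$ onto $\R^d\times K$.
\end{definition}

In \cite{BDMS} microknots of surfaces are defined by closing up a H\"older triangle. The definition by rescaling makes sense in all dimensions.

\begin{remark}\label{rem:blow}
For $t'=t+ut^\beta$ we have $t'/t\to1$ and $t^{-\beta}(\gamma(t')-\gamma(t))\to u\gamma'(0)$. Since limits along $t$ and along $t'$ agree, this has two consequences.
\begin{enumerate}
\item $X_{\gamma,\beta}=\R\gamma'(0)\times\lim t^{-\beta}\big(X\cap\Sp^{n-1}_t-\gamma(t)\big)$.
\item Let $\varphi$ be an ambient bi-Lipschitz map. As in Sampaio's theorem on tangent cones \cite{Sam},
$$\Phi(z)=\lim t^{-\beta}\big(\varphi(\gamma(t)+t^\beta z)-\varphi(\gamma(t))\big)$$
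is a definable bi-Lipschitz homeomorphism of $\R^n$ taking $X_{\gamma,\beta}$ onto $\lim t^{-\beta}(\varphi(X)-\varphi(\gamma(t)))$. It satisfies $\Phi(z+u\gamma'(0))=\Phi(z)+u(\varphi\circ\gamma)'(0)$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:nec}
An ambient Lipschitz trivial cell or horn contains no microknots.
\end{proposition}

\begin{proof}
A limit of rescalings of $T_\alpha$ or $H_\alpha$ as in Remark \ref{rem:blow}(2) is an affine subspace whenever it is homeomorphic to $\R^k$. Hence, if $X_{\gamma,\beta}$ is affinely equivalent to $\R^d\times K$, some definable bi-Lipschitz homeomorphism $\Phi$ takes $\R^d\times K$ to $\R^k$. So does $\Phi^*(z)=\lim_{s\to\infty}(\Phi(z+se_1)-\Phi(z_0+se_1))$, where $z_0\in\R^d\times K$. The derivative of $s\mapsto\Phi(z_0+se_1)$ has a limit $a\in\R^k\setminus0$, so $\Phi^*(z+ue_1)=\Phi^*(z)+ua$. Passing to the quotients by $\R e_1$ and $\R a$ lowers $d$ by one. After $d$ steps we find that $K$ is unknotted.
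\end{proof}

Let $K\cong\Sp^{k-1}$ be a PL knot in $\Sp^{n-1}$. After removing a locally flat point, we can present it as the image of a PL embedding $\kappa:\R^{k-1}\to\R^{n-1}$ that is the inclusion outside the unit ball and maps the unit ball into the unit ball. For $1\le\alpha<\beta$ put
$$T_{\alpha,\beta,K}=\{(t,z):t>0,\ z\in t^\beta K,\ |z|\le t^\alpha\}\cup\{0\}.$$
The map $(t,x)\mapsto(t,t^\beta\kappa(x/t^\beta))$ is bi-Lipschitz and takes $T_\alpha$ onto this set, which is therefore an LNE $\alpha$-H\"older cell. Its rescaling along $\gamma(t)=(t,0)$ with exponent $\beta$ is $\R\times K$. So $K$, if knotted, is a $\beta$-microknot.

\begin{theorem}\label{thm:univ}
Let $n=k+2$ and let $K,K'$ be locally flat PL knots. The cell $T_{\alpha,\beta,K}$ is ambient topologically trivial and has the same tangent cone as $T_\alpha$. An orientation preserving ambient bi-Lipschitz map takes $T_{\alpha,\beta,K}$ to $T_{\alpha,\beta',K'}$ if and only if $K$ and $K'$ are isotopic and either $\beta=\beta'$ or $K$ is unknotted.
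\end{theorem}

\begin{proof}
The parametrization above moves points by $O(t^\beta)$, so the tangent cones agree. Consider a homeomorphism that is radial in $z$, sends the radii $t^\beta,t^\alpha$ to $t,2t$, is piecewise linear on rays and is the identity for $|z|\ge3t$. It turns the cell into the cone over a locally flat PL disc. Such a disc is flat, which gives topological triviality.

Let $K$ and $K'$ be isotopic. By the disc theorem for pairs, there is a PL homeomorphism $h$ of $\R^{k+1}$ with $h(K)=K'$ that equals a rotation $A$ outside a ball. The map equal to $(t,t^\beta h(z/t^\beta))$ for $t>0$ and to $(t,Az)$ for $t\le0$ is bi-Lipschitz and takes $T_{\alpha,\beta,K}$ to $T_{\alpha,\beta,K'}$. In particular, if $K$ is unknotted, the cell is equivalent to $T_\alpha$ for every $\beta$.

Conversely, let $\varphi$ take $T=T_{\alpha,\beta,K}$ to $T'=T_{\alpha,\beta',K'}$. The exponent of an unknotted knot can be changed freely, so we may assume that $K$ is knotted and $\beta\le\beta'$. Write $\varphi(t,0)=(s(t),\zeta(t))$. This point is within $O(t^\beta)$ of $T'$, so $s(t)\sim a_0t$ with $a_0>0$. The map $\Phi$ of Remark \ref{rem:blow}(2) takes $\R\times K$ onto $Z=\lim t^{-\beta}(T'-\varphi(t,0))$. It induces a definable homeomorphism
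$$(\R^{k+1},K)\to(\R^n/\R a,\ Z/\R a),\qquad a=(a_0,\zeta'(0)).$$
If $\beta'>\beta$ or $|\zeta(t)|/t^\beta\to\infty$, then $Z$ lies in an affine $k$-plane. Being closed and homeomorphic to $\R^k$, it is that plane, and $K$ is unknotted, a contradiction. Hence $\beta=\beta'$, $a=(a_0,0)$, and $Z/\R a$ is a translate of $a_0^\beta K'$. The induced homeomorphism preserves orientation, so $K$ and $K'$ are isotopic.
\end{proof}

\section{Locally flat families}\label{sec:fam}

In this section and the next, $m<l$, and $M$ is $\R^m$ or the half-space $\{x_m\ge0\}\subset\R^m$.

\begin{definition}
A \emph{gauge} is a definable Lipschitz function $\rho:\R^j\to[0,1]$ with compact support, $j\ge1$. A \emph{family over $\rho$} is a definable map $(y,x)\mapsto f_y(x)$, given for $\rho(y)>0$ and for $x$ in a fixed set, which is locally Lipschitz in $y$ and satisfies
$$|f_y(x)|\le L(1+|x|),\qquad |f_y(x)-f_y(x')|\le L|x-x'|,\qquad|\partial_yf|\le L/\rho(y).$$
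In a \emph{family of embeddings} or \emph{of homeomorphisms} the maps $f_y$ are moreover $L$-bi-Lipschitz. A family is \emph{compactly supported} if $f_y(x)=x$ outside a fixed ball.

A \emph{cover} of $\rho$ is a finite set of gauges $\rho_a\le\rho$ with $\max_a\rho_a\ge c\rho$ on $\{|y_1|<c\}$. A statement holds \emph{after a cover} if it holds over each member of some cover.
\end{definition}

The coordinate $y_1$ will be the distance to the singular point, so only small values of $|y_1|$ matter.

\begin{remark}\label{rem:cover}
Compositions and inverses of families are families, covers can be iterated, and two covers have a common refinement. Suppose that each ball $B(y,c\rho(y))$ lies in one of finitely many definable sets $W_a$. Then the gauges $\min(\rho,\dist(\cdot,\R^j\setminus W_a))$ form a cover. In particular, by the Arzel\`a--Ascoli theorem, the members of a family on a compact set are, after a cover, as close to each other as we wish.
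\end{remark}

\begin{definition}
A family of embeddings $f_y:D\to\R^l$, $D\subset\R^m$, is \emph{flat at $x_0\in D$} if, after a cover, there are a ball $B\subset\R^l$ centred at $x_0$ and a family of embeddings $E_y:B\to\R^l$ with $E_y=f_y$ on $B\cap D$. We call $E$ a \emph{chart}. The family is \emph{locally flat} if it is flat at every point.

A \emph{long family} is a compactly supported family of embeddings $M\to\R^l$. It is \emph{trivial} if it extends to a compactly supported family of homeomorphisms of $\R^l$.

A \emph{spherical family} is a family of embeddings $S\to\Sp^l$, where $S$ is $\Sp^m$ or a closed hemisphere of $\Sp^m$. It is \emph{trivial} if it extends to a family of homeomorphisms of $\Sp^l$. Its local flatness is defined in stereographic coordinates.
\end{definition}

\begin{remark}\label{rem:inv}
Local flatness is preserved by composition on the left with a family of homeomorphisms. It is also preserved by composition on the right with a family $\Theta$ of embeddings between open subsets of $M$ that preserves $\partial M$ and takes values in a fixed compact part of the domain of $f$. Indeed, $\Theta_y(x_0)$ is nearly constant after a cover, and $\Theta$ extends to $\R^l$ by reflection in $\partial M$ and product with the identity.
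\end{remark}

For a compactly supported bi-Lipschitz homeomorphism $G$, consider the Alexander isotopy $G^s(z)=sG(z/s)$, $0<s\le1$, with $G^0=\mathrm{id}$. It is uniformly bi-Lipschitz in $z$ and Lipschitz in $s$.

\begin{lemma}\label{lem:glue}
A long family that is trivial over $\rho_1$ and over $\rho_2$ is trivial over $\max(\rho_1,\rho_2)$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the extensions. Where both are defined, $G=H_1^{-1}H_2$ fixes $M$ pointwise, and so does $G^s$. Let $s(y)$ be a piecewise linear function of $\rho_2/\rho_1$, equal to $0$ below $1/2$ and to $1$ above $2$. Then $H_1\circ G^{s(y)}$ equals $H_1$ where $\rho_2\le\rho_1/2$ and $H_2$ where $\rho_2\ge2\rho_1$. In between the gauges are comparable, so we obtain a family over their maximum.
\end{proof}

The next lemma is the classical method of shrinking a locally flat cell along itself.

\begin{lemma}\label{lem:slide}
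Let $D\subset\R^m$ be closed and convex, and let $f_y:D\to\R^l$ be locally flat. Let $A\subset D$ be compact and convex, and let $V$ be a neighbourhood of a point $x_*\in A$. After a cover, there are a compactly supported bi-Lipschitz homeomorphism $\phi$ of $\R^l$, moving points radially towards $x_*$, and a compactly supported family of homeomorphisms $\Phi$ such that
$$\phi(A)\subset V,\qquad\Phi_y\circ f_y=f_y\circ\phi\ \text{ on }D.$$
Consequently $f$ has a single chart defined on a neighbourhood of $A$ in $\R^l$.
\end{lemma}

\begin{proof}
Let $E$ be a chart on $B(x_0,r)$. If $|z-x_0|<r/L^2$ and $E_y(z)=f_y(x)$, then $|x-x_0|<r$, hence $z=x$. Cover $A$ by finitely many such small balls $B_i$, with charts $E_i$. Choose Lipschitz functions $\chi_i\ge0$, compactly supported in $B_i$, with $\sum\chi_i>0$ on $A$.

For small $\eps$ the map $\phi_i(z)=z+\eps\chi_i(z)(x_*-z)$ is a bi-Lipschitz homeomorphism sending $D$ and $A$ into themselves. The family $\Phi_i=E_i\phi_iE_i^{-1}$, extended by the identity, satisfies $\Phi_if=f\phi_i$. The composition of all the $\phi_i$ strictly decreases the distance to $x_*$ on $A\setminus\{x_*\}$. By compactness, some power $\phi$ of it maps $A$ into $V$. Let $\Phi$ be the corresponding composition of the $\Phi_i$.

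If $V$ is the domain of a chart $E$, then $\Phi^{-1}E\phi$ is a chart near $A$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\nu$ be a definable norm on $\R^l$, put $B_b=\{\nu\le b\}$, and let $\psi_y:B_{1+3\delta}\to\R^l$ be a family of embeddings. After a cover, there are $b\in(1,1+\delta)$, a compact polyhedron $P$ and a family of homeomorphisms $J$ of $\R^l$ such that $J_y\psi_y(B_b)=P$ for all $y$. Moreover, $J_y$ preserves $\R^m$ and has compact support in $\psi_y(\Int B_{1+\delta}\setminus B_1)$.
\end{lemma}

\begin{proof}
The functions $\mu_y=\min(\nu\circ\psi_y^{-1},1+2\delta)$, extended by a constant, form a family on $\R^l$. Let $I=[1+\delta/3,1+2\delta/3]$ and $\lambda>0$. Let $\pi_z$ be the orthogonal projection onto $\R^m$ if $B(z,\lambda)$ meets $\R^m$, and the identity otherwise. Consider the vectors $\pi_z\nabla\mu_{y'}(z')$, taken at the points of differentiability $(y',z')$ of $\mu$ in $B(y_0,\lambda\rho(y_0))\times B(z,\lambda)$. Call $z$ \emph{critical for $y_0$} if some convex combination of them has norm less than $\lambda$. The following is a uniform version of the nonsmooth Sard theorem of \cite{BDLS}.

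\begin{afirm}
For small $\lambda$ and every $y_0$ there is $b\in I$ such that no point of $\{|\mu_{y_0}-b|\le\lambda\}$ is critical for $y_0$.
\end{afirm}

\begin{proof}
For each pair $(\lambda,y_0)$ for which this fails, choose definably a critical point $z(b)$ in that set, for every $b\in I$. By Carath\'eodory's theorem we can also choose points $(y_i(b),z_i(b))$, $0\le i\le l$, giving the convex combination. The functions
$$z,\qquad\frac{z-\pi_zz}{\lambda},\qquad\frac{z_i-z}{\lambda},\qquad\frac{y_i-y_0}{\lambda\rho(y_0)},\qquad\frac{\mu_{y_i}(z_i)-b}{\lambda}$$
of $b$ are bounded independently of $(\lambda,y_0)$. By Remark \ref{rem:BV}(1) there is $b$, near which $\pi_z$ is constant, where their derivatives are at most $C$. The chain rule gives $\langle\pi_z\nabla\mu_{y_i}(z_i),z'(b)\rangle=1+O(\lambda)$ for each $i$. Taking the convex combination, we get $1=O(\lambda)$.
\end{proof}

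Fix such a $\lambda$, then $\delta'\ll\lambda$, and a finite $\delta'$-net in a large ball. Given $y_0$ and $b$, let $z_1,\dots,z_N$ be the points of the net with $|\mu_{y_0}-b|\le\lambda$. They are not critical, so separation gives unit vectors $w_i=\pi_{z_i}w_i$ with $\partial_{w_i}\mu\ge\lambda$ on the corresponding products of balls. Round $b$ and the $w_i$ to fixed finite sets. For $y\in B(y_0,c\rho(y_0))$ we then have:
\begin{enumerate}
\item on $B(z_i,\lambda)$, $\partial_{w_i}\mu_y\ge\lambda/2$ and $1<\mu_y<1+\delta$, and $w_i\in\R^m$ if this ball meets $\R^m$;
\item the balls $B(z_i,\delta')$ cover $\{|\mu_y-b|\le\delta'\}$.
\end{enumerate}
There are finitely many possible data $(b,z_i,w_i)$. After a cover, the same data therefore serve for all $y$. Take Lipschitz functions $\chi_i\ge0$ supported in $B(z_i,\lambda/4)$ whose sum is at most $1$, and equal to $1$ on $\bigcup B(z_i,\delta')$.

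Let $\eta$ be very small. After a further cover, $|\mu_y-\mu_{y_0}|<\eta$ for a fixed $y_0$ and all $y$. Mollify $\mu_{y_0}$ and interpolate on a fine regular triangulation. This gives a PL function $\mu'$ with $|\mu'-\mu_{y_0}|<\eta$ and $\partial_{w_i}\mu'\ge\lambda/3$ on $B(z_i,\lambda/2)$. Each of the functions
$$\mu^p_y=\mu_y+(\chi_1+\dots+\chi_p)(\mu'-\mu_y),\qquad0\le p\le N,$$
satisfies $\partial_{w_i}\mu_y^p\ge\lambda/4$ on every $B(z_i,\lambda/2)$. Also $\mu^{i-1}_y=\mu^i_y$ outside $B(z_i,\lambda/4)$. Hence there is a unique homeomorphism $J^i_y$, supported in this ball and moving points parallel to $w_i$, with $\mu^i_y\circ J^i_y=\mu_y^{i-1}$. The lower bound on the derivatives makes $J^i$ a family of homeomorphisms, and it preserves $\R^m$. By (2), $\{\mu^N_y\le b\}=\{\mu'\le b\}$. Take this set as $P$, and put $J=J^N\circ\dots\circ J^1$.
\end{proof}

\begin{proposition}\label{prop:knots}
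Let $f$ be a locally flat long or spherical family, and let $X_y$ be the image of $f_y$. After a cover, the following holds.
\begin{enumerate}
\item If the source has boundary, then $f$ is trivial.
\item Otherwise $X_y=H_y(X_{y_0})$ for a fixed $y_0$ and a family of ambient homeomorphisms $H$. If $X_{y_0}$ is unknotted, then $f$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first a long family, with $f_y(x)=x$ for $|x|\ge R$. If $M$ is a half-space, apply Lemma \ref{lem:slide} with $x_*=2Re_m$, $V=B(x_*,R)$ and $A=\{x\in M:|x|\le5R\}$. A ray from $x_*$ that meets $B(0,R)$ meets $M$ only inside $A$. So $\phi(M)$ misses $B(0,R)$, and $\Phi_yf_y=\phi$. Thus $\Phi^{-1}\phi$ extends $f$.

Let $M=\R^m$. Lemma \ref{lem:slide} gives a chart $\psi$ near $\{|x|\le5R\}$. Put $\nu(x,v)=|x|/R+|v|/\eps$ on $\R^m\times\R^{l-m}$. For small $\eps$, the chart is defined on $B_4$ and $\psi_y^{-1}(X_y)\cap B_4=\R^m\cap B_4$. Apply Lemma \ref{lem:poly} with $\delta=1$.

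The open set $U_y=\psi_y(\Int B_2\setminus B_1)$ meets $X_y$ in $\{R<|x|<2R\}$, which is a union of components of $U_y\cap\R^m$. Therefore $J_y$ preserves $X_y$. It follows that $\theta_y=J_y\psi_y$ maps $(B_b,B_b\cap\R^m)$ onto $(P,P\cap X_y)$, and that
$$X_y\setminus\Int P=\{x\in\R^m:|x|\ge R\}\setminus\Int P$$
is a polyhedron independent of $y$.

Let $Q$ be a large cube centred at $0$. In the pair $(Q,Q\cap X_y)$ replace $(P,P\cap X_y)$ by the cone over $(\partial P,\partial P\cap X_y)$ with a vertex $o\in\R^{l+1}\setminus\R^l$. The result is a polyhedral pair $(Q^*,X^*)$ independent of $y$. Define
$$\Lambda_y:(Q,Q\cap X_y)\to(Q^*,X^*)$$
as the identity outside $P$, and by $\Lambda_y(\theta_y(sz))=s\theta_y(z)+(1-s)o$ for $z\in\partial B_b$ and $0\le s\le1$. A cone over a bi-Lipschitz map is bi-Lipschitz, and compact connected polyhedra are LNE. So $\Lambda$ is a family of homeomorphisms, and $H_y=\Lambda_y^{-1}\Lambda_{y_0}$ proves the first part of (2).

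If $X_{y_0}$ is unknotted, then $(Q^*,X^*)$ is PL homeomorphic to $(Q,Q\cap\R^m)$, by Theorem \ref{thm:haupt} and Remark \ref{rem:PL}. Composing with a cone, we make this homeomorphism the identity on $\partial Q$. We obtain a compactly supported family $H'$ with $H'_y(\R^m)=X_y$. The compactly supported homeomorphisms $G_y=(H'_y)^{-1}f_y$ of $\R^m$ extend to $\R^l$ by $(x,v)\mapsto(G_y^{\max(0,1-|v|)}(x),v)$. Hence $f$ is trivial.

For spherical families we use one observation. Let $\psi$ be a family of embeddings into $\Sp^l$ of a neighbourhood of the unit ball $B_1$ of a norm. Then, after a cover, $\psi|_{B_1}$ extends to a family of homeomorphisms of $\Sp^l$. Indeed, after shrinking the neighbourhood and passing to a cover, the images miss a fixed ball, so we can regard them as bounded subsets of $\R^l$. The polyhedron $P$ of Lemma \ref{lem:poly} is a PL ball by Theorem \ref{thm:haupt}. By the disc theorem, a compactly supported PL homeomorphism takes it to a cube $Q$. The resulting homeomorphisms $B_b\to Q$ extend outwards by homogeneity, which proves the observation.

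If $S$ is a hemisphere, identify it with $\mathbb D^m$ and apply the observation to the chart near $\mathbb D^m$ given by Lemma \ref{lem:slide}. If $S=\Sp^m$, apply it to a chart at one point. We may then assume that $f$ is the identity near this point, and stereographic projection turns $f$ into a long family.
\end{proof}

\section{Local flatness in the absence of microknots}\label{sec:flat}

\begin{definition}\label{def:free}
Let $f_y:D\to\R^l$, $D\subset\R^m$, be a family of embeddings over $\rho$. Take definable curves $y(t)$, $x(t)$ and $r=r(t)>0$ with
$$y_1(t)\to0,\qquad r\to0,\qquad\dist(x(t),\R^m\setminus D)/r\to\infty.$$
The corresponding \emph{blow-up} is the definable Lipschitz map
$$\Phi_\eta(x)=\lim_{t\to0^+}\frac{f_{y(t)+r\rho(y(t))\eta}(x(t)+rx)-f_{y(t)}(x(t))}{r},\qquad(\eta,x)\in\R^j\times\R^m.$$
The family is \emph{knot-free} if there is $L$ such that every blow-up satisfies:
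\begin{itemize}
\item[(K1)] for each $\eta$ there is $u$, with $|u|\le L|\eta|$, such that $\Phi_\eta(\cdot+u)-\Phi_0$ is constant;
\item[(K2)] $\Phi_0(\R^m)$ is not affinely equivalent to a product $\R^d\times K$ with $d\ge0$ and $K$ knotted.
\end{itemize}
\end{definition}

Smooth changes of coordinates alter blow-ups by linear maps, so the notion applies to spherical families. Conditions (K1) and (K2) are also preserved, with another $L$, if $\Phi_\eta$ is composed on both sides with translations of size $O(|\eta|)$.

\begin{theorem}\label{thm:flat}
A knot-free family of embeddings $M\cap\mathbb D^m\to\R^l$ is flat at $0$. Consequently, a knot-free spherical family is locally flat.
\end{theorem}

We need three lemmas. A \emph{period} of a map $\Phi$ is a pair $(u,a)$ with $\Phi(\cdot+u)=\Phi+a$. The periods of a definable map form a linear subspace. The first lemma produces periods from a Lipschitz stratification, in the spirit of Halupczok's translatability \cite{Hal}.

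Let $F$ be a definable Lipschitz map between Euclidean spaces. Stratify its graph over a large closed ball by Theorem \ref{thm:strat}, and let $T_p$ be the tangent space to the stratum at $(p,F(p))$. We consider only points $p$ far from the boundary of the ball.

\begin{lemma}\label{lem:period}
For each $\eps>0$ there is $c>0$ with the following property. For each $p$ and $0<D\le1$ there is $p'\in B(p,\eps D)$ such that, for every $\zeta\in T_{p'}$, there is a $(|\zeta|/cD)$-Lipschitz map $(u,a)$ on $B(p,cD)$ with
$$|(u,a)-\zeta|\le\eps|\zeta|,\qquad a=dF\cdot u.$$
\end{lemma}

\begin{proof}
Let $S_i$ be the projections of the skeleta, and let $\theta$ be small. Take the first $i$ with $\dist(p,S_i)<\theta^{i+1}D$, and a nearest point $p'\in S_i$. Then $\dist(p',S_{i-1})\ge\theta^iD/2$. The field equal to $\zeta$ over $p'$ and to $0$ over $S_{i-1}$ extends to a field tangent to the strata, with Lipschitz constant $C|\zeta|/(\theta^iD)$. On $B(p,\theta^{i+1}D)$ it differs from $\zeta$ by at most $2C\theta|\zeta|$. On the open strata, tangency means $a=dF\cdot u$.
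\end{proof}

If $F$ is rescaled around points of $B(p,cD/2)$ at a scale $o(D)$, the fields $(u,a)$ become constant along a subsequence. So the limit has a period within $\eps|\zeta|$ of the limit of $\zeta$.

\begin{lemma}\label{lem:slice}
Let $\Phi$ be definable and $L$-Lipschitz, with $\Phi_0(0)=0$, and assume {\rm(K1)} and {\rm(K2)} with constant $L$. Let $|w|=1$ and $|a|\ge1/2L$. Suppose that $|\partial_w\Phi-a|\le\eps$ and that $\Phi$ has a period within $\eps$ of $((0,w),a)$. For $x\in w^\perp$, let $\Psi_{(\eta,s)}(x)$ be the projection to $a^\perp$ of the unique point of $\Phi_\eta(x+\R w)$ at height $s$ in the direction $a$. If $\eps$ is small in terms of $L$, then $\Psi$ satisfies {\rm(K1)} and {\rm(K2)} with a constant depending only on $L$.
\end{lemma}

\begin{proof}
Let $((\eta^*,w^*),a^*)$ be the period. By (K1), $\Phi_{\eta^*}(\cdot+u)=\Phi_0+b$ with $u,b=O(\eps)$. Then $(w^*-u,a^*-b)$ is a period of $\Phi_0$ close to $(w,a)$, and all its multiples are periods. Hence $\Phi_0(\R^m)$ is linearly equivalent to $\R\times\Psi_0(w^\perp)$, which gives (K2). By (K1), the slice of $\Phi_\eta$ at height $s$ is a translate of a slice of $\Phi_0$. By the period just found, the latter is a translate of the slice at height $0$. The translations are of size $O(|\eta|+|s|)$, which gives (K1).
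\end{proof}

\begin{lemma}\label{lem:scales}
Let $\chi_a:\R^j\times(0,\infty)\to[0,1]$ be finitely many definable functions with $|\chi_a(y,h)-\chi_a(y',h)|\le L|y-y'|/h$. For each gauge $\sigma$ and $\delta>0$ there are gauges $\sigma=\sigma_0\ge\dots\ge\sigma_N=0$ such that each $\chi_a(y,\cdot)$ oscillates by at most $\delta$ on each interval $(\sigma_{i+1}(y),\sigma_i(y))$.
\end{lemma}

\begin{proof}
Fix $\chi=\chi_a$ and $b\in\frac\delta2\mathbb Z\cap[0,1]$. In $\{h\le1\}$ put $A_0=\{\chi\le b\}$ and $A_1=\{\chi\ge b+\delta/2\}$. Write $(y,h)\prec(y',h')$ if $h'-h>C|y-y'|$, where $C=8L/\delta$. Let $\ell(y,h)$ be the greatest length of a chain $(y,h)\prec p_1\prec\dots\prec p_\ell$ whose points $p_i=(y_i,h_i)$ lie alternately in the two sets.

For such a chain $|\chi(y,h_i)-\chi(p_i)|\le\delta/8$, so $\chi(y,\cdot)-b-\delta/4$ changes sign $\ell-1$ times. By o-minimality, $\ell$ is bounded. Moreover $\{\ell\ge i\}=\{h<s_i(y)\}$, where $s_i\ge0$ is a definable supremum of $C$-Lipschitz functions.

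An open vertical interval on which $\ell$ is constant cannot meet both $A_0$ and $A_1$. Otherwise take a longest chain above the higher of the two points. One of the two points can be put in front of it, and this gives a longer chain above a lower point of the interval.

It remains to list $\sigma$, $0$ and all the functions $\min(s_i,\sigma)$, for all $a$ and $b$, in pointwise decreasing order.
\end{proof}

\subsection*{Setting for the proof of Theorem \ref{thm:flat}}
We use induction on $m$, for all $j$ and $l$. For $m=0$ translations are charts. Let $m\ge1$.

The map $F(y,x)=\rho(y)f_y(x/\rho(y))$ is Lipschitz on $\{x\in M,\ |x|\le\rho(y)\}$. Extend it to a definable Lipschitz map on $\R^j\times\R^m$. By a blow-up of $F$ we mean a limit of $(F(p(t)+r\,\cdot)-F(p(t)))/r$, where $r=o(\rho)$, $y_1\to0$, and the rescaled domains exhaust $\R^j\times\R^m$. These limits differ from blow-ups of $f$ by translations of size $O(|\eta|)$, so they satisfy (K1) and (K2).

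A \emph{view} is a pair $(\xi,\sigma)$, where $\xi:\R^j\to\R^m$ is definable and Lipschitz and $\sigma$ is a gauge, such that $|\xi|+\sigma\le\rho$ where $\sigma>0$. We require it to be either \emph{interior}, meaning that $B(\xi(y),\sigma(y))\subset M$, or a \emph{boundary} view, meaning that $\xi(y)\in\partial M$. A view defines a family of embeddings over $\sigma$,
$$x\mapsto\big(F(y,\xi+\sigma x)-F(y,\xi)\big)/\sigma,$$
on the unit ball or half-ball. We call the view \emph{flat} if this family is flat at $0$. By Remark \ref{rem:cover}, flatness is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] There are finitely many definable partial maps $E(y,z)$ such that, whenever $\sigma(y)>0$ and $|y_1|<c$, one of them is defined on
$$B(y,c\sigma(y))\times B(\xi(y),c\sigma(y))\subset\R^j\times\R^l,$$
and on this set it is $C$-Lipschitz, $C$-bi-Lipschitz in $z$, and equal to $F$ for $z\in M$.
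\end{itemize}
We shall prove that every view is flat. The view $(0,\rho)$ gives the theorem. The main step removes the centre of a view.

\begin{proposition}\label{prop:remove}
Let $(\xi,\sigma)$ be a view. Suppose that, for every gauge $\sigma'\le\sigma$, the family of $(\xi,\sigma')$ is flat at each point $x_0$ with $0<|x_0|<1$. Then $(\xi,\sigma)$ is flat.
\end{proposition}

\begin{proof}
After translations we have $\xi=0$ and $F(y,0)=0$. For an interior view, replace $M$ by $\R^m$. Let $L\ge1$ be a Lipschitz constant for $F$, a bi-Lipschitz constant for the maps $F_y=F(y,\cdot)$ on $M\cap B(0,\sigma(y))$, and a constant for (K1). Take $\eps$ small in terms of $L$, and put $\lambda=\eps/24L$.

\emph{Step 1: most scales are radial.} Stratify the graph of $F$. Call $p=(y,x)$, $x\ne0$, \emph{bad} if the distance from $((0,x),F(p))$ to $T_p$ exceeds $\eps|x|$. Let $\Omega$ be the set of $(y,h)$ with $0<h<\sigma(y)/4L$ for which there is no bad point $(y',x)$ with $|y'-y|\le\lambda h$ and $h/2L\le|x|\le2Lh$. Let $\omega$ be the distance to the complement of $\Omega$. It is a gauge on $\R^{j+1}$, and $\omega\le h$.

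We claim that the sets
$$\Sigma_y=\{h\in(0,\sigma(y)]:\omega(y,h)<\lambda h\}$$
have uniformly bounded measure for $dh/h$. If $h\in\Sigma_y$, then either $h\ge c\sigma(y)$, or there is a bad point $p(h)=(y'(h),x(h))$ with $|y'(h)-y|\le3\lambda h$ and $h/4L\le|x(h)|\le4Lh$. Choose it definably, and put
$$e(h)=\big(y'(h)-y,\ x(h),\ F(p(h))\big)/h.$$
This function is uniformly bounded. For all but finitely many $h$, the vector $\frac{d}{dh}(he)=e+h\frac{de}{dh}$ lies in $T_{p(h)}$. Since $p(h)$ is bad, $h|\frac{de}{dh}|\ge\eps/4L-3\lambda=\eps/8L$. The claim follows from Remark \ref{rem:BV}(1).

\emph{Step 2: slicing by spheres.} At a point of an open stratum that is not bad, $|\partial_xF\cdot x-F|\le(1+L)\eps|x|$. Hence, for $(y,h)\in\Omega$ and $\theta\in S=M\cap\Sp^{m-1}$, the function $s\mapsto|F_y(s\theta)|$ increases at a rate at least $1/2L$ on $[h/2L,2Lh]$. It takes the value $h$ at a unique $s=s(y,h,\theta)$, which lies in $[h/L,Lh]$, and
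$$c\le\partial_hs\le C,\qquad|\partial_ys|\le C,\qquad|\partial_\theta s|\le Ch.$$
Therefore $g_{(y,h)}(\theta)=F_y(s\theta)/h$ is a spherical family $S\to\Sp^{l-1}$ over $\omega$.

This family is knot-free. A blow-up of $g$ at scale $r$ comes from the blow-up $\Phi$ of $F$ at the points $p=(y,s\theta)$ and at scale $rh$. Up to bounded rescalings of the variables, it is the map $\Psi$ of Lemma \ref{lem:slice}, with $w=\lim\theta$ and $a=\lim F(p)/s$. The bound on $\partial_w\Phi-a$ was just noted. The period is supplied by Lemma \ref{lem:period} with $D=\lambda h$, because $p'$ is not bad.

By the induction hypothesis, $g$ is locally flat. Proposition \ref{prop:knots} gives a cover $\{\omega_a\}$ of $\omega$, fixed sets $X_a\subset\Sp^{l-1}$ and families of homeomorphisms $G^a$ over $\omega_a$ with $G^a(X_a)=g(S)$. If $S$ has boundary or $X_a$ is unknotted, we can take $X_a=S$ and $G^a|_S=g$.

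\emph{Step 3: cutting into necks.} Put $\chi_a=\omega_a/h$. There is $\delta>0$ such that $\max_a\chi_a(y,h)\ge4\delta$ when $h\in(0,\sigma(y)]\setminus\Sigma_y$ and $|y_1|$ is small. Let $\sigma_i$ be given by Lemma \ref{lem:scales}. The view $(0,\sigma_N)$ is vacuously flat. Put $\tau=\sigma_{i+1}$ and $\upsilon=\sigma_i/2$. It suffices to show that $(0,\upsilon)$ is flat when $(0,\tau)$ is.

For small $\kappa>0$ let
$$W_a=\{y:\ |y_1|<\kappa,\ \ \tau(y)<\kappa\upsilon(y),\ \ \chi_a(y,\upsilon(y))>2\delta\}.$$
Where $\tau\ge\kappa\upsilon/2$, condition $(*)$ for $\tau$ implies $(*)$ for $\upsilon$. Where $\tau<\kappa\upsilon/2$, the interval $(\tau,\upsilon)$ is not contained in $\Sigma_y$, by Step 1. Then $\chi_a(y,\upsilon)\ge3\delta$ for some $a$, and $B(y,c\upsilon(y))\subset W_a$ if $|y_1|<\kappa/2$. So it is enough to construct a chart over each $W=W_a$, and we are free to decrease $\kappa$.

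For $y\in W$ we have $\omega_a(y,h)\ge\delta h$ on $\tau\le h\le\upsilon$. For $0\le h\le\upsilon$ and $h^*=\max(h,\tau(y))$, define
$$R_y(h\theta)=h\,G^a_{(y,h^*)}(\theta)\quad(\theta\in\Sp^{l-1}),\qquad\Theta_y(h\theta)=\frac{h}{h^*}\,s(y,h^*,\theta)\,\theta\quad(\theta\in S).$$
These maps are uniformly bi-Lipschitz and have bounded derivatives in $y$. The map $R_y$ preserves the norm. In the shell $\tau\le|z|\le\upsilon$ it takes the cone over $X_a$ onto the image of $F_y$.

Suppose that $M=\R^m$ and that $W_a$ is nonempty for every $\kappa$. Choose a curve $y(t)\in W_a$ with $y_1\to0$ and $\tau/\upsilon\to0$. Blow up $F$ at $(y(t),0)$, at a scale $r$ with $\tau\ll r\ll\upsilon$. Then $\Phi_0(\R^m)$ is the image of the cone over $X_a$ under the definable homeomorphism $\lim R_{y(t)}(r\,\cdot)/r$. By (K2) and Remark \ref{rem:PL}, $X_a$ is unknotted. After decreasing $\kappa$ we may therefore assume in all cases that $G^a|_S=g$. This means that
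$$R_y^{-1}F_y\Theta_y(x)=x\qquad\text{for }x\in M,\quad\tau(y)\le|x|\le\upsilon(y).$$

\emph{Step 4: filling in the neck.} Put
$$q_y(x)=\tau^{-1}R_y^{-1}F_y\Theta_y(\tau x)\ \text{ for }|x|\le2,\qquad q_y(x)=x\ \text{ for }|x|\ge1.$$
This is a long family over $\tau_W=\min(\tau,\dist(\cdot,\R^j\setminus W))$. The family of the view $(0,\min(4L\tau,\sigma))$ is flat at $0$, because $(0,\tau)$ is flat. It is flat at the other points of the open unit ball by hypothesis. On $W$ we have $4L\tau<\sigma$, and $|\Theta_y(\tau x)|\le2L\tau$ for $|x|\le2$. By Remark \ref{rem:inv}, $q$ is locally flat.

Apply Proposition \ref{prop:knots} to $q$. Suppose that $M=\R^m$ and that some member of the cover is positive at points with $|y_1|$ and $\tau/\upsilon$ arbitrarily small. Choose a curve of such points and blow up $F$ at $(y(t),0)$ at scale $\tau$. Then $\Phi_0(\R^m)$ is the image of the fixed knot of this member under a definable homeomorphism, namely the limit of the rescaled $R_{y(t)}$ composed with $H_{y(t)}$. By (K2), this knot is unknotted.

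Thus, after decreasing $\kappa$, the family $q$ is trivial over each member of a cover of $\tau_W$. By Lemma \ref{lem:glue}, for small $|y_1|$ it has a single compactly supported extension $H$.

Put $\hat H_y(z)=\tau H_y(z/\tau)$ where $\tau(y)>0$, and $\hat H_y=\mathrm{id}$ where $\tau(y)=0$. On a ball $B(y,c\upsilon(y))$ whose double lies in $W$, the gauges $\tau_W$ and $\tau$ are comparable. So $\partial_y\hat H$ is bounded there on $\{\tau>0\}$. Since $|\hat H_y(z)-z|\le C\tau(y)$, the map $\hat H$ is Lipschitz over the whole ball. Finally, $F_y\Theta_y=R_y\hat H_y$ on $M\cap B(0,\upsilon)$. Extend $\Theta_y$ to $\R^l$ as in Remark \ref{rem:inv}. Then $R_y\hat H_y\Theta_y^{-1}$ is the chart required in $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $\eps$, small in terms of the Lipschitz, bi-Lipschitz and (K1) constants of $F$. Stratify the graph of $(F,|x_m|)$. Let $\Xi$ be the set of points $p$ such that every vector of $T_p$, with source component $(\eta,w)$, satisfies $|\eta|\ge\eps|w|$.

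By $C^1$ cell decomposition, $\Xi$ is a finite union of graphs of $C^1$ maps over cells of $\R^j$, with derivatives bounded by $1/\eps$. Each cell is a finite union of LNE cells \cite{KP}, and on these the maps are Lipschitz. So $\Xi$ lies in the graphs of finitely many definable Lipschitz maps $\xi_i:\R^j\to\R^m$.

The \emph{complexity} of a view $(\xi,\sigma)$ is the number of indices $i$ such that $|\xi_i(y)-\xi(y)|<\sigma(y)$ for some $y$. We prove flatness by induction on the complexity, first for all interior views and then for boundary views.

\emph{Complexity zero.} The point $p=(y,\xi(y))$ is at distance at least $D=c\sigma(y)$ from $\Xi$. The point $p'$ of Lemma \ref{lem:period} is therefore not in $\Xi$. Hence there are a unit vector $w\in\R^m$ and a vector $a$ such that $|\partial_wF-a|=O(\eps)$ on a ball $B(p,c\sigma(y))$, and blow-ups in these balls at scales $o(\sigma)$ have a period within $O(\eps)$ of $((0,w),a)$. Since $F_y$ is $L$-bi-Lipschitz, $|a|\ge1/2L$.

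For a boundary view, $\partial_w|x_m|$ takes both values $\pm w_m$ on the ball and oscillates by $O(\eps)$. So we can take $w\in\partial M$. After rounding and passing to a cover, $w$ and $a$ do not depend on $y$.

Choose coordinates in the source and in the target so that $w$ and $a/|a|$ are the first basis vectors. Let $\tilde f$ be the family of the view. Then $\Theta_y(x)=(\tilde f^1_y(x),x_2,\dots,x_m)$ is a family of embeddings near $0$ that preserves $\partial M$, and
$$\tilde f_y\Theta_y^{-1}(s,x')=\big(s,\ g_{(y,s\sigma(y))}(x')\big)\qquad\text{for }|s|,|x'|\le c.$$
This defines a family of embeddings $g$, with source of dimension $m-1$, over the gauge $\max(0,c\sigma(y)-|u|)$ on $\R^j\times\R$. Up to translations and rescalings of the parameters, its blow-ups are maps $\Psi$ as in Lemma \ref{lem:slice}. So $g$ is knot-free, and it is flat at $0$ by the induction on $m$.

Let $G^a$ be charts for $g$ over a cover $\{\sigma^*_a\}$. Where $\sigma_a^*(y,0)\ge c\sigma(y)$, the map $(s,z)\mapsto(s,G^a_{(y,s\sigma(y))}(z))$ is a chart for $\tilde f\Theta^{-1}$ on a fixed neighbourhood of $0$. By Remark \ref{rem:inv}, the view is flat.

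\emph{Positive complexity.} Suppose that the index $1$ is counted, and put $d=|\xi_1-\xi|$. The view $(\xi,\min(\sigma,d))$ has smaller complexity, so it is flat.

Let $\xi_0=\xi_1$ for an interior view, and let $\xi_0$ be the projection of $\xi_1$ to $\partial M$ for a boundary view. Put $\sigma_0=\max(0,\sigma-d)$. The balls of the view $(\xi_0,\sigma_0)$ lie in those of $(\xi,\sigma)$. Let $\sigma'\le\sigma_0$ and $0<|x_0|<1$, and consider the view $(\xi_0+\sigma'x_0,c\sigma')$ for small $c$. Either it has the same type as $(\xi,\sigma)$ and does not count the index $1$, or it is interior while $(\xi,\sigma)$ is a boundary view. In both cases it is flat. By Proposition \ref{prop:remove}, $(\xi_0,\sigma_0)$ is flat.

Let $c$ be the constant in $(*)$ for $(\xi_0,\sigma_0)$. Its charts serve for $(\xi,\sigma)$ where $d\le c\sigma/4$. Those of $(\xi,\min(\sigma,d))$ serve elsewhere.
\end{proof}

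\section{Unknotting Theorem for LNE H\"older cells}

\begin{theorem}\label{thm:main}
An LNE H\"older cell in $\R^n$ is ambient Lipschitz trivial if and only if it contains no microknots. An LNE horn is ambient Lipschitz trivial if and only if it contains no microknots and its link is unknotted.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:nec}, and because the PL type of the link pair is invariant under definable homeomorphisms (Theorem \ref{thm:haupt}).

Conversely, let $f$ be a bi-Lipschitz map from $T_\alpha$ or $H_\alpha$ onto $X$. Let $S$ be $\mathbb D^{k-1}$ or $\Sp^{k-1}$ accordingly, regarded as a round subset of $\R^{n-1}\subset\Sp^{n-1}$. Apply Lemma \ref{lem:one} to $f(t,t^\alpha\theta)/t$. It shows that $t\mapsto|f(t,t^\alpha\theta)|$ has derivative between two positive constants for small $t$. So this curve has a unique point $p(s,\theta)$ of norm $s$. Its parameter satisfies $|\partial_\theta t|\le Cs^\alpha$, and therefore $|p(s,\theta)-p(s,\theta')|$ is comparable to $s^\alpha|\theta-\theta'|$.

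Let $\pi$ be the stereographic projection of $\Sp^{n-1}$ from a point outside the tangent cone of $X$. Fix $\theta_0\in S$ and put
$$\zeta(s)=\pi(p(s,\theta_0)/s),\qquad g_s(\theta)=s^{1-\alpha}\big(\pi(p(s,\theta)/s)-\zeta(s)\big).$$
The maps $g_s:S\to\R^{n-1}$ are bounded and uniformly bi-Lipschitz. By Lemma \ref{lem:one} they form a spherical family over a gauge equal to $s$ for small $s>0$.

This family is knot-free. Parametrize the curves defining a blow-up $\Phi$ by $s$, and let $s'=s+r(s)s\eta$. Then $r(s')/r(s)\to1$. By Remark \ref{rem:BV}(2), the centre $x(s)$ and its image move by $o(r)$ between $s$ and $s'$. Thus $\Phi_\eta=\Phi_0$, which gives (K1). Let $\gamma(s)=p(s,x(s))$, and let $\beta>1$ be the order of $s^\alpha r(s)$. By Remark \ref{rem:blow}(1), $\R\times\Phi_0(\R^{k-1})$ is linearly equivalent to $X_{\gamma,\beta}$. Since $X$ has no microknots, (K2) holds.

By Theorem \ref{thm:flat} and Proposition \ref{prop:knots}, $g$ is trivial after a cover. One member of the cover is comparable to $s$ near $0$. So $g_s$ extends to a family of homeomorphisms of $\Sp^{n-1}$, for small $s$. By Lemma \ref{lem:one}, in a suitable variable $u=s^{\gamma_0}$, $\gamma_0>0$, these homeomorphisms $G_u$ are jointly Lipschitz on $[0,u_0]\times\Sp^{n-1}$.

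The point $z_0=G_0^{-1}(\infty)$ is not in $S$. Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $S$ and to $0$ near $z_0$. For small $u$, the maps $z\mapsto G_{u\chi(z)}(z)$ are still uniformly bi-Lipschitz extensions of $g_s$. Precompose them with a fixed bi-Lipschitz homeomorphism that preserves $S$ and sends $\infty$ to $z_0$. We obtain uniformly bi-Lipschitz homeomorphisms $G_u$ of $\R^{n-1}$, independent of $u$ outside a ball, with $G_u(S)=g_s(S)$. Put
$$\tilde G_s(z)=\zeta(s)+s^{\alpha-1}G_u(s^{1-\alpha}z).$$
These maps are uniformly bi-Lipschitz, $\tilde G_s(0)$ is bounded, and $|s\,\partial_s\tilde G_s(z)|\le C(1+|z|)$. Hence the maps $\pi^{-1}\tilde G_s\pi$ are uniformly bi-Lipschitz on the sphere, with derivative $O(1/s)$ in $s$. Therefore $sv\mapsto s\,\pi^{-1}\tilde G_s\pi(v)$, $|v|=1$, is an ambient bi-Lipschitz map. It takes
$$X_0=\{0\}\cup\bigcup_{s>0}s\,\pi^{-1}(s^{\alpha-1}S)$$
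onto $X$. Up to a rotation, $X_0$ does not depend on $X$. The standard model satisfies the hypotheses, so it is equivalent to $X_0$ as well.
\end{proof}

\begin{theorem}\label{thm:range}
All $k$-dimensional LNE $\alpha$-H\"older cells in $\R^n$ are ambient Lipschitz trivial if and only if every PL sphere $\Sp^{k-1}\subset\Sp^{n-1}$ is unknotted. In that case all LNE $\alpha$-horns are trivial as well. The condition holds for $n\ge k+3$ and for $n=k+1\le4$, and it fails for $n=k+2$. For each $n=k+1\ge5$ it is equivalent to the PL Schoenflies conjecture in $\Sp^4$.
\end{theorem}

\begin{proof}
A knotted sphere $K\cong\Sp^{k-1}$ in $\Sp^{n-1}$ is a microknot of $T_{\alpha,\beta,K}$. Conversely, a microknot is a knotted sphere $\Sp^{k-d}\subset\Sp^{n-d}$ with $d\ge1$, and its $(d-1)$-fold suspension is knotted. Now apply Theorem \ref{thm:main} and Remark \ref{rem:PL}.
\end{proof}

\begin{remark}
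The horn $H_1$ is ambient equivalent to $\R^k$, and a bi-Lipschitz germ of $\R^k$ extends to $\R^n$ as a product. Hence, for $n\ge k+3$, every definable bi-Lipschitz embedding $(\R^k,0)\to(\R^n,0)$ extends to a definable bi-Lipschitz homeomorphism germ of $\R^n$.
\end{remark}

\section{Hypersurfaces and non-definable maps}

In this section charts and ambient homeomorphisms need not be definable. Gauges remain definable. The first lemma is the Schoenflies argument of Mazur and Morse, whose Lipschitz form is due to Gauld and V\"ais\"al\"a \cite{GV}. We give the formulas because we need them in families.

\begin{lemma}\label{lem:mazur}
Let $l\ge3$, and let $e$ be a family of embeddings of $\{1/2\le|z|\le3\}\subset\R^l$ into $\Sp^l$. Then some family of embeddings of $\{|z|\le3\}$ into $\Sp^l$ agrees with $e$ for $|z|\ge2$.
\end{lemma}

\begin{proof}
Fix $p,p'$ with $|p|=3/2$ and $|p'|=3$. Let $A_y$ be the closed region that is bounded by $e_y(\{|z|=2\})$ and contains $e_y(p)$. We need homeomorphisms $\{|z|\le2\}\to A_y$ equal to $e_y$ near the boundary.

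Use conformal coordinates with $e_y(p)=0$ and $e_y(p')=\infty$, normalized to be isometric to first order at $0$. In them $A_y$ is uniformly bounded. A fixed radial map, equal to the identity near $0$, compresses it into $e_y(\{1<|z|<2\})$. This defines a family of embeddings $\lambda_y$. It suffices to solve the problem for $e^{-1}\lambda e$, so we may assume that $e$ is the identity near $p$.

Send $p$ to $\infty$ by a M\"obius map. The shell $\{1\le|z|\le2\}$ becomes the complement of two open round balls $D_1,D_2$, where $\partial D_2$ corresponds to $|z|=2$. Now $e$ is the identity outside a compact part of the interior of a closed ball $B\supset D_1\cup D_2$. Let $P_i$ be the bounded open region with boundary $e(\partial D_i)$.

Let $T$ be a homothety of ratio $1/2$ such that the balls $T^iB$, $i\in\mathbb Z$, are disjoint. Let $e_\infty=T^ieT^{-i}$ on $T^i(B\setminus(D_1\cup D_2))$ for $i\ge0$, and let $e_\infty$ be the identity outside these balls $T^iB$. Choose a smooth embedding $h$ of $B$ with $h=\mathrm{id}$ on $D_1$ and $h=T$ on $D_2$, whose image $B'$ is a thin neighbourhood of $D_1\cup TD_2$ and an arc joining them. We can arrange that the sets $T^iB'$ are disjoint, that $B'$ meets no other ball $T^iD_1$ or $T^iD_2$, and that it meets $T^iB$ only for $i=0,1$.

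Define an embedding $q$ of $B$ by
$$q=\mathrm{id}\ \text{ on }P_1,\qquad q=T\ \text{ on }P_2,\qquad q=e_\infty he^{-1}\ \text{ elsewhere}.$$
The formulas agree on $\partial P_1$ and $\partial P_2$, and $qh^{-1}=e_\infty$ near $\partial B'$. Replace $e_\infty$ by $T^iqh^{-1}T^{-i}$ on each $T^iB'$, $i\ge0$. The result is a homeomorphism $\Sp^l\setminus D_2\to\Sp^l\setminus P_2$ equal to $e$ near $\partial D_2$. Conjugation by $T^i$ preserves bi-Lipschitz constants and decreases derivatives in $y$, so this is a family.
\end{proof}

\begin{proposition}\label{prop:hyp}
Let $l=m+1\ge4$. After a cover, every locally flat long or spherical family is trivial, by homeomorphisms that need not be definable.
\end{proposition}

\begin{proof}
Lemma \ref{lem:slide} does not use definability of the charts. It settles half-spaces as before. For a hemisphere it gives a chart near $\mathbb D^m$, which we extend outwards from a convex neighbourhood by Lemma \ref{lem:mazur}.

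Let $f_y:\Sp^m\to\Sp^l$ be locally flat. We build collars by Connelly's method \cite{Con}. Let $A_y$ be one of the two closed complementary regions, chosen continuously using orientations. Attach an external collar $\Sp^m\times[-1,0]$ to $A_y$ along $f_y$. After reflections, finitely many charts give coordinates $U_i\times[-1,2r)$ on the resulting space, where the $U_i$ cover $\Sp^m$.

Take a Lipschitz partition of unity $\chi_i$ subordinate to the $U_i$, and put $s_i=\chi_1+\dots+\chi_i$. In the $i$-th coordinates, stretch each segment $\{x\}\times[-s_{i-1}(x),r]$ affinely onto $\{x\}\times[-s_i(x),r]$. The composition of these maps takes $A_y$ onto $A_y$ with the collar attached. Its inverse embeds the collar in $A_y$ and sends $(x,-1)$ to $f_y(x)$.

Doing this on both sides, we extend $f$ to a family of embeddings of a neighbourhood of $\Sp^m$. Two applications of Lemma \ref{lem:mazur} extend it to $\Sp^l$, without changing it near $\Sp^m$.

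A long family is a spherical family equal to the identity near $\infty$. Use only the identity chart near that point, and rescale the collar parameter. Then the extension is the identity near $\infty$, so it is compactly supported.
\end{proof}

\begin{theorem}\label{thm:nondef}
There is a $k$-dimensional LNE $\alpha$-H\"older cell in $\R^n$ that no ambient bi-Lipschitz map, definable or not, takes to $T_\alpha$ if and only if $n=k+2$.
\end{theorem}

\begin{proof}
Let $n=k+2$, and let $K$ have non-abelian group, for instance a trefoil spun $k-2$ times. Suppose that a bi-Lipschitz map takes $T_{\alpha,\beta,K}$ to $T_\alpha$. The limit in Remark \ref{rem:blow}(2) then exists along a subsequence. It is a homeomorphism of $\R^n$ taking $\R\times K$ onto an affine subspace, which is impossible.

For $n\ge k+3$, apply Theorem \ref{thm:range}.

Let $n=k+1$. We claim that every definable family of embeddings of codimension one is locally flat, with charts that need not be definable. In the proof of Theorem \ref{thm:flat}, (K1) serves only to pass the hypothesis to slices, and (K2) only to conclude that the locally flat families $g$ and $q$ of Proposition \ref{prop:remove} are trivial after a cover. In codimension one this conclusion needs no hypothesis. For sources of dimension at most two it follows from Proposition \ref{prop:knots} and Remark \ref{rem:PL}, and the charts stay definable. In higher dimensions it is Proposition \ref{prop:hyp}. The rest of that proof uses definability only of $F$, of its slices and of the gauges. This proves the claim.

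By Lemma \ref{lem:one}, the family $g$ in the proof of Theorem \ref{thm:main} is jointly Lipschitz in a variable $u=s^{\gamma_0}\ge0$. Extend it evenly in $u$, and regard it as a family over a gauge that is positive at $u=0$. It is locally flat by the claim, hence trivial after a cover. Some member of the cover is positive at $0$. We obtain extensions $G_u$ that are jointly Lipschitz on $[0,u_0]\times\Sp^{n-1}$, and the last paragraph of the proof of Theorem \ref{thm:main} applies without change.
\end{proof}

\end{document}
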